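\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NS}{NS}

\begin{document}

\title[Isogenies of $K3$ surfaces and Hilbert schemes]{Isogenies of $K3$ surfaces and Hilbert schemes of boundedly many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
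We prove a Torelli-type theorem for maps from $K3$ surfaces to Hilbert schemes of points.
For every algebraic family of $K3$ surfaces with algebraic Kuga-Satake correspondences, there is a single integer $n$ such that two members $X$, $Y$ have isomorphic rational transcendental Hodge structures if and only if $X$ is a symplectic submanifold of $Y^{[n]}$.
The hypothesis is known in Picard number at least $17$, and is predicted in general by the Hodge conjecture.
We also prove the conclusion for a nine-dimensional family of generic Picard number $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

An isomorphism between the rational Hodge structures of two Abelian varieties is, up to a scalar, induced by a map.
This note is concerned with the corresponding statement for $K3$ surfaces.
For a complex algebraic $K3$ surface $X$ we write $T_X$ for the transcendental lattice and put $T(X)=T_X\otimes\Q$.
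The starting point is a question of Shafarevich.

\begin{problem}[\cite{Ni} Question 1.1]\label{Shafarevich}
Suppose that there is an isomorphism of Hodge structures $T(Y)\to T(X)$ which multiplies the quadratic form by a scalar.
Is there a dominant rational map $X\dashrightarrow Y$?
\end{problem}

The answer is yes in Picard number $20$ (Shioda and Inose \cite{S-I}, \cite{In}), in Picard number $19$ (Nikulin and Shafarevich \cite{Ni}), and when $Y$ is dominated by a Kummer surface (Ma \cite{Ma}).
In all these cases $T(Y)$ comes from an Abelian surface.
According to Chen's preprint \cite{Ch}, the answer is no in general.

More is known if one asks only for an algebraic cycle on $X\times Y$.
Extending the work of Mukai \cite{Mu}, Buskin \cite{Bu} and Huybrechts \cite{Hu2} showed that Hodge isometries are algebraic.
Varesco \cite{Va} showed that Hodge similarities are algebraic when the Kuga-Satake correspondences of $X$ and $Y$ are.
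An effective cycle is a multivalued map from $X$ to $Y$, but these results give no bound on its number of values as the isogeny varies.
Problem \ref{Shafarevich} asks for the bound $1$.
Our purpose is to show that a bound exists.

Let $Y^{[n]}$ be the Hilbert scheme of $n$ points on $Y$.
The universal subscheme induces an inclusion $H^2(Y,\Q)\subset H^2(Y^{[n]},\Q)$, under which $H^{2,0}(Y)$ is spanned by the symplectic form of $Y^{[n]}$ (\cite{Be}).
We call a rational map $X\dashrightarrow Y^{[n]}$ {\it symplectic\/} if the pullback of this form is nonzero.
For $n=1$ this means that the map is dominant.

\begin{theorem}\label{main}
Let $\mathcal{C}$ be one of the following classes of $K3$ surfaces.

$({\rm A})$ The fibers of a smooth projective family of $K3$ surfaces over a scheme of finite type over $\C$, all of which have algebraic Kuga-Satake correspondence.

$({\rm B})$ The $K3$ surfaces birational to a surface $y^2=x^3+g(t)$ with $\deg g\leq 12$.

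\noindent
Then there is an integer $N$, depending only on $\mathcal{C}$, such that for all $n\geq N$ and all $X,Y\in\mathcal{C}$ the following conditions are equivalent.

$({\rm i})$ The rational Hodge structures $T(X)$ and $T(Y)$ are isomorphic.

$({\rm ii})$ There is a symplectic rational map $X\dashrightarrow Y^{[n]}$.

$({\rm iii})$ There is a symplectic closed embedding $f:X\hookrightarrow Y^{[n]}$.

\noindent
Moreover, every isomorphism of Hodge structures $T(Y)\to T(X)$ has a positive multiple which is induced by an embedding $f$ as in $({\rm iii})$.
\end{theorem}

No compatibility with the quadratic forms is required in (i).
The class (B) has nine moduli and its very general member has Picard number $2$.
As for (A), Floccari (\cite{Fl} Theorem 5.11) proved that the Kuga-Satake correspondence of $Y$ is algebraic whenever
\begin{equation}\label{Floccari}
T(Y)\ \text{embeds isometrically in}\ (U^3\oplus\langle -m\rangle)\otimes\Q\ \text{for some integer}\ m>0 .
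\end{equation}
This covers all $K3$ surfaces of Picard number $\rho\geq17$, and also the double planes branched along six lines, treated earlier by Paranjape \cite{Pa}.
So the following statement is unconditional.

\begin{corollary}\label{unconditional}
Let $Y$ be a $K3$ surface satisfying \eqref{Floccari}, for example one with $\rho(Y)\geq17$, and let $D>0$.
There is an integer $N$ such that the following hold for all $n\geq N$.

$(1)$ A $K3$ surface $X$ with $|\det T_X|\leq D$ is isomorphic to a symplectic submanifold of $Y^{[n]}$ if and only if $T(X)\simeq T(Y)$ as Hodge structures.

$(2)$ Every $K3$ surface $X$ with $T(X)$ Hodge isometric to $T(Y)$, of any discriminant, has a symplectic rational map to $Y^{[n]}$.
\end{corollary}

When $\rho(Y)\leq19$ and $D\geq|\det T_Y|$, infinitely many $K3$ surfaces are thus embedded in the one manifold $Y^{[n]}$.
The Hodge conjecture would give Theorem \ref{main} for all polarized $K3$ surfaces of bounded degree (Corollary \ref{conditional}).

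We should say what is not proved.
We do not settle Problem \ref{Shafarevich} itself in any new case, and our $N$ is not effective.
The hypothesis in (A) is open in general; a proof was announced in \cite{OA} and then withdrawn, and we do not use it.
Removing the hypothesis would prove the Hodge conjecture for all products of two $K3$ surfaces, by the last assertion of the theorem.

The proof follows the pattern of \cite{Ma}, where a map $X\dashrightarrow Y$ is obtained by going from $X$ to a Kummer surface, applying an isogeny of Abelian surfaces, and going on to $Y$.
We replace the Kummer surfaces by symmetric powers of Abelian varieties $B_X$, $B_Y$ of higher dimension:
\begin{equation}\label{pattern}
X\longrightarrow \Sym^a B_X\longrightarrow \Sym^a B_Y\dashrightarrow \Sym^{ab}Y .
\end{equation}
Passing through Kuga-Satake varieties is also the method of \cite{Va}.
The new point is that only the middle arrow depends on the isogeny, and this arrow is single-valued.
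The outer arrows depend on $X$ and on $Y$ separately, so $a$ and $b$ can be bounded in families.
This is the sandwich theorem of Section \ref{sec2}.
In Section \ref{sec3} we carry out the composition \eqref{pattern} with vector bundles, and obtain embeddings from degeneracy loci in the manner of Kleiman \cite{Kl}.

All varieties are complex algebraic, and cohomology has rational coefficients.
The hyperbolic plane is denoted by $U$.
We use freely that the Hodge structure $T(X)$ is irreducible, and that its endomorphism algebra is a number field of degree at most $21$, stable under taking adjoints (\cite{Hu1} Chapter 3).
We write $\Hom_{\rm Hdg}$ for morphisms of rational Hodge structures.
Since $H^1(X)=0$, a product of two divisor classes on $X\times V$ induces the zero map $T(X)\to H^2(V)$, for any smooth projective $V$.
Hence for a vector bundle $\EE$ on $X\times V$, the classes $\ch_2(\EE)$ and $-c_2(\EE)$ induce the same map on $T(X)$, and this map is unchanged when $\EE$ is twisted by a line bundle.

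\section{Kuga-Satake sandwich theorem}\label{sec2}

We begin by fixing the objects which replace the Abelian surface of a Shioda-Inose structure.

\begin{definition}\label{model}
A {\it model\/} of a $K3$ surface $X$ is a product $B=A\times A'$ of two Abelian varieties, together with a nonzero map
\[
\kappa:T(X)\to H^1(A)\otimes H^1(A')\subset H^2(B)
\]
induced by an algebraic cycle on $X\times B$ with rational coefficients.
\end{definition}

We shall use two kinds of models.

The first comes from the Kuga-Satake construction (\cite{vG1}, \cite{Hu1} Chapter 4).
Let $\omega$ span $H^{2,0}(X)$.
The Clifford algebra $C=C(T(X))$ carries a polarizable Hodge structure of weight one, with $C^{1,0}=\omega\cdot C_{\C}$ and $C^{0,1}=\bar\omega\cdot C_{\C}$.
Let $A$ be a polarized Abelian variety with $H^1(A)\simeq C^{\oplus r}$ for some $r>0$.
The polarization identifies $H^1(A)\otimes H^1(A)$ with $\End H^1(A)$, so left multiplication defines a map
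\[
\kappa:T(X)\to H^1(A)\otimes H^1(A).
\]
If $\kappa$ is algebraic, we call $(A\times A,\kappa)$ a {\it Clifford model}.
Such a model exists exactly when the Kuga-Satake correspondence of $X$ is algebraic, and then every $A$ as above gives one.
Indeed, the usual correspondence sends $t$ to the endomorphism $w\mapsto twe$ of the even part $C^+$, where $e\in T(X)$ is a fixed anisotropic vector.
On $C=C^+\oplus C^+e$, left multiplication by $t$ has two nonzero blocks, each a constant multiple of this endomorphism.
It remains to recall that Hodge morphisms between the first cohomology groups of Abelian varieties are, up to scalars, induced by homomorphisms.

For the second kind, let $X$ be birational to $y^2=x^3+g(t)$.
Let $E$ be the elliptic curve $y^2=x^3+1$, and let $\Gamma$ be the smooth projective model of a component of the curve $w^6=g(t)$.
We have the dominant rational map
\[
\Gamma\times E\dashrightarrow X,\qquad ((t,w),(x,y))\mapsto (t,w^2x,w^3y).
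\]
Pullback embeds $T(X)$ in $H^1(\Gamma)\otimes H^1(E)$.
The isomorphism from $H^1(\Gamma)$ to $H^1$ of the Jacobian $J\Gamma$ is induced by a divisor on $\Gamma\times J\Gamma$.
So we obtain a model with $B=J\Gamma\times E$, which we call a {\it cyclic model}.
This is an instance of the half twists of van Geemen \cite{vG2}.

The next lemma says that these models are functorial.
For similarities and Clifford models it is essentially due to Varesco \cite{Va}.

\begin{lemma}\label{functorial}
Let $(A_X\times A_X',\kappa_X)$ and $(A_Y\times A_Y',\kappa_Y)$ be models of $X$ and $Y$, both Clifford or both cyclic.
For every $\psi\in\Hom_{\rm Hdg}(T(Y),T(X))$, the map $\kappa_X\circ\psi$ is a $\Q$-linear combination of the maps $(u\times v)^*\circ\kappa_Y$, where $u:A_X\to A_Y$ and $v:A_X'\to A_Y'$ are homomorphisms.
\end{lemma}

\begin{proof}
Put $M=\Hom_{\rm Hdg}(T(Y),T(X))$. We may assume $M\neq0$.

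Suppose that the models are Clifford.
Let $I\subset M\otimes\C$ be the set of elements which are isometries $T(Y)_{\C}\to T(X)_{\C}$.
We first show that $I$ spans $M\otimes\C$.
Let $F$ be the endomorphism field of $T(Y)$, let $\dagger$ denote adjoints, and fix $0\neq\psi_0\in M$.
Then $M=\psi_0F$, and $c=\psi_0^\dagger\psi_0$ is a nonzero self-adjoint element of $F$.
The involution $\dagger$ acts on $F\otimes\C\simeq\C^{[F:\Q]}$ by a permutation $\tau$ of the coordinates.
For $z\in F\otimes\C$, the map $\psi_0z$ is an isometry if and only if $c_iz_iz_{\tau(i)}=1$ for all $i$.
These equations are solved independently on each orbit of $\tau$.
On each orbit the differences of solutions span the coordinate space of that orbit.
Hence $I$ spans.

An element $\gamma\in I$ extends to an isomorphism $C(\gamma)$ of the complex Clifford algebras.
As $\gamma$ preserves the lines $H^{2,0}$ and $H^{0,2}$, the map $C(\gamma)$ preserves the Hodge decompositions.
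The set $I$ is stable under ${\rm Aut}(\C)$, so the complex span of all the $C(\gamma)$ is defined over $\Q$.
Its rational elements preserve the Hodge decompositions.
Therefore
\[
C(\gamma)\in\Hom_{\rm Hdg}\bigl(C(T(Y)),C(T(X))\bigr)\otimes\C ,
\]
and similarly for $C(\gamma)^{-1}$.
Conjugation by $C(\gamma)$ takes left multiplication by $t$ to left multiplication by $\gamma(t)$.
Composing with inclusions and projections of direct summands, we find
\[
\kappa_X(\gamma(t))=\sum_i P_i\circ\kappa_Y(t)\circ Q_i\quad\text{in }\End H^1(A_X)_{\C},
\]
where $P_i$ and $Q_i$ are complex linear combinations of Hodge morphisms $H^1(A_Y)\to H^1(A_X)$ and $H^1(A_X)\to H^1(A_Y)$ respectively.
For rational Hodge morphisms $P$ and $Q$, the operation $\phi\mapsto P\phi Q$ corresponds to $P\otimes Q^\dagger$ on $H^1(A_Y)\otimes H^1(A_Y)$, which is a multiple of some $(u\times v)^*$.
Thus $\kappa_X\circ\gamma$ lies in the complex span of the maps $(u\times v)^*\circ\kappa_Y$.
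Since $I$ spans, so does $\kappa_X\circ\psi$.
Being rational, it lies in their rational span.

Suppose next that the models are cyclic.
Multiplying $x$ by a fixed primitive cube root of unity defines automorphisms of $X$, $Y$ and $E$, all denoted by $\zeta$.
The maps $\kappa_X$ and $\kappa_Y$ intertwine $\zeta^*$ with $1\otimes\zeta^*$.
The map $\psi\zeta^*-\zeta^*\psi$ vanishes on the form $dx\wedge dt/y$, so it is zero.
By semisimplicity and averaging over $\langle\zeta\rangle$, there is a Hodge morphism
\[
\Psi:H^1(\Gamma_Y)\otimes H^1(E)\to H^1(\Gamma_X)\otimes H^1(E)
\]
which commutes with $1\otimes\zeta^*$ and satisfies $\Psi\kappa_Y=\kappa_X\psi$.
The centralizer of $\zeta^*$ in $\End H^1(E)$ is $\Q+\Q\zeta^*$, which is of type $(0,0)$.
Hence $\Psi=P_1\otimes1+P_2\otimes\zeta^*$ with Hodge morphisms $P_i:H^1(\Gamma_Y)\to H^1(\Gamma_X)$, as required.
\end{proof}

We need a relative general position lemma. It will be applied twice.

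\begin{lemma}\label{degeneracy}
Let $X$ be a smooth projective surface and $V$ a smooth projective variety of dimension at least $2$, with very ample line bundles $L$ and $H$.
Let $\GG$ be a vector bundle of rank $r\geq2$ on $X\times V$ such that $\GG\otimes(L\boxtimes H^{\otimes2})^{-1}$ is globally generated.
Let $Z$ be the degeneracy scheme of $r-1$ general sections of $\GG$.

$(1)$ Every fiber $Z_x$, $x\in X$, has codimension at least $2$ in $V$.
Consequently $Z$ is empty or Cohen-Macaulay of pure codimension $2$, and its class is $c_2(\GG)$.

$(2)$ If $\dim V=2$ and $n=c_2(\GG|_{x\times V})\geq3$, then $x\mapsto Z_x$ is an injective morphism $X\to V^{[n]}$.
\end{lemma}

\begin{proof}
Put $\Sigma=H^0(\GG)^{r-1}$.
Let $x\in X$, and let $\xi\subset V$ be a subscheme of length $l\leq3$.
The bundle $\GG$ is a quotient of a sum of copies of $L\boxtimes H^{\otimes 2}$, and the sections of $H^{\otimes2}$ separate $\xi$.
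So the restriction
\[
\Sigma\to H^0(\GG|_{x\times\xi})^{r-1}
\]
is surjective.
It remains so on the subspace of sections vanishing along $x'\times V$, for any given $x'\neq x$.
Among $r\times(r-1)$ matrices, those of rank at most $r-3$ have codimension $6$.
Away from them, the scheme defined by the maximal minors is smooth of codimension $2$.
It follows that the condition $\xi\subset Z_x$ has codimension at least $\min(2l,6)=2l$ in $\Sigma$, and also in each fiber of the restriction from $\Sigma$ to $x'\times V$.

(1) Choose three complete intersection curves $C_1,C_2,C_3\subset V$ with finite pairwise intersections and no common point.
If $Z_x$ contains a divisor, it meets all three.
Then it contains either three distinct points $y_i\in C_i$, or a point of some $C_i\cap C_j$ and a different point on the third curve.
In the first case $x$ and the points depend on $5$ parameters and impose $6$ conditions.
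In the second case they depend on $3$ parameters and impose $4$ conditions.
So neither occurs for general sections.
The remaining assertions follow from \cite{Fu} Theorem 14.4.

(2) By (1), $Z$ is Cohen-Macaulay of pure dimension $2$ and finite over $X$.
So it is flat over $X$, of degree $n$, and defines a morphism to $V^{[n]}$.
Fix $x\neq x'$ and the restriction of the sections to $x'\times V$, with $Z_{x'}$ finite, and choose $\xi\subset Z_{x'}$ of length $3$.
The equality $Z_x=Z_{x'}$ implies $\xi\subset Z_x$, which imposes $6$ conditions.
The pair $(x,x')$ depends on only $4$ parameters.
\end{proof}

\begin{theorem}\label{sandwich}
Let $\mathcal{C}$ be as in Theorem \ref{main}.
There is a constant $c$ with the following property.
Every $X\in\mathcal{C}$ has a model $(B,\kappa)$, Clifford in case $({\rm A})$ and cyclic in case $({\rm B})$, a very ample line bundle $H$, a globally generated vector bundle $\EE$ on $X\times B$, and a closed subscheme $W\subset X\times B$, such that:

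$(1)$ $\ch_2(\EE)$ induces a positive multiple of $\kappa$ on $T(X)$;

$(2)$ $W$ is finite and flat over $X$, and if $\alpha:H^2(B)\to H^2(X)$ is induced by $[W]$, then $\alpha\circ\kappa$ is an automorphism of $T(X)$;

$(3)$ the degree of $W$ over $X$, the number $H^2$, the rank of $\EE$, and the numbers $c_1\cdot H$, $c_1^2$, $c_2$ of $\EE|_{X\times 0}$ are at most $c$ in absolute value.
\end{theorem}

\begin{proof}
{\it Step 1: the bundle.}
Let $(B,\kappa)$ be any model of $X$.
The Chern character identifies the rational Grothendieck group of $X\times B$ with its rational Chow ring.
So a positive multiple of $\kappa$ is induced by $\ch_2(\EE_1)-\ch_2(\EE_2)$ for some vector bundles $\EE_1$, $\EE_2$.
Let $\EE_3$ be the kernel of a surjection from a sum of line bundles onto $\EE_2$.
We may assume that $\EE_3$ has rank at least $2$.
A sufficiently positive twist $\EE$ of $\EE_1\oplus\EE_3$ is globally generated and satisfies (1).

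{\it Step 2: the subscheme.}
Choose very ample line bundles $H$ on $X$ and $\theta$ on $B$.
Put $d=\dim B$ and $\GG=\EE\otimes(H\boxtimes\theta^{\otimes2})$.
Lemma \ref{degeneracy} (1) gives $Z\subset X\times B$ of class $c_2(\GG)$, whose fibers over $X$ have dimension at most $d-2$.
We cut $Z$ successively by $d-2$ general members of $|\theta^{\otimes2}|$.
Containing a given subvariety of positive dimension imposes at least $3$ conditions on this linear system.
Since $\dim X=2$ and each fiber has finitely many components, each cut lowers the bound on the dimension of the fibers by one.
The resulting scheme $W$ is finite over $X$.
It is therefore cut out in $Z$ by a regular sequence.
So it is Cohen-Macaulay of pure dimension $2$, hence flat over $X$, and
\[
[W]=c_2(\GG)\cdot(2\theta)^{d-2}.
\]
It follows that $(\alpha\kappa(\omega),\bar\omega)$ is a nonzero multiple of
\[
\int_B\kappa(\omega)\wedge\overline{\kappa(\omega)}\wedge\theta^{d-2}.
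\]
This integral is positive, because $\kappa(\omega)$ is a nonzero holomorphic $2$-form.
Thus $\alpha\kappa:T(X)\to H^2(X)$ is a nonzero Hodge morphism, which proves (2).

{\it Step 3: the bound.}
The numbers in (3) are ranks and intersection numbers determined by $(H,\theta,\EE)$, so they are constant when these data vary in a connected family.
Let $S$ be the base of the family in case (A), and the space of admissible polynomials $g$ in case (B).
By Noetherian induction we may replace $S$ by an irreducible subvariety, and it suffices to find a bound over a dense open subset.
In particular we may replace $S$ by any irreducible variety which dominates it.

In case (A), let $P$ be the local system of primitive cohomology.
After such a replacement, the Kuga-Satake varieties of the $P_s$ form a polarized Abelian scheme, whose monodromy acts on $C^+(P_s)$ by left multiplication through the spin group (\cite{De} \S6).
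Its square $\mathcal{A}\to S$ has $H^1(\mathcal{A}_s)\simeq C(P_s)$, and left multiplication is a morphism of local systems
\[
P_s\to H^1(\mathcal{A}_s)\otimes H^1(\mathcal{A}_s).
\]
Let $\kappa_s$ be its restriction to $T(X_s)$, and put $B_s=\mathcal{A}_s\times\mathcal{A}_s$.
As a Hodge structure and as a left $C(T(X_s))$-module, $C(P_s)$ is a direct sum of copies of $C(T(X_s))$.
So by hypothesis each $(B_s,\kappa_s)$ is a Clifford model.
In case (B), after such a replacement, the surfaces $X_s$, the curves $\Gamma_s$ and resolutions of the maps $\Gamma_s\times E\dashrightarrow X_s$ form smooth projective families.
So again the $B_s$ form an Abelian scheme, and the $\kappa_s$ are restrictions of a morphism of local systems.

These families are defined over a countable algebraically closed field $k\subset\C$.
Choose $s\in S(\C)$ generic over $k$, and apply Step 1 to $X_s$.
The bundles $\EE$, $H$, $\theta$ and a basis of ${\rm Pic}(X_s)$ are defined over a finitely generated extension of $k(S)$ in $\C$.
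After one more replacement of $S$, with $s$ lifted accordingly, they extend over all of $S$.
Shrinking $S$, we may assume that on every fiber $\EE$ is globally generated and $H$, $\theta$ are very ample.
The orthogonal complement of the extended basis is a local system.
Its fiber at $s$ is $T(X_s)$, and its fiber at any $s'$ contains $T(X_{s'})$.
The identity (1) at $s$ is an equality of morphisms of local systems, so it holds at every $s'$.
Step 2, applied to each fiber, completes the proof.
\end{proof}

The scheme $W$ defines a morphism $X\to\Sym^aB$, and the scheme $Z$ of Step 2 defines a rational map $B\dashrightarrow\Sym^bX$, with $a$ and $b$ bounded on $\mathcal{C}$.
These maps take the place of the two double coverings ${\rm Km}A\dashrightarrow X\dashrightarrow{\rm Km}A$ in the Kummer sandwich theorem of \cite{Ma}.

\section{Maps to Hilbert schemes}\label{sec3}

We first explain how to pass from a vector bundle on $X\times Y$ to a map into a Hilbert scheme with a prescribed number of points.
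What matters is that the bound involves only the restriction of the bundle to $x\times Y$.

\begin{proposition}\label{bundle to map}
Let $X$ and $Y$ be $K3$ surfaces and let $H$ be very ample on $Y$.
Let $\FF$ be a vector bundle on $X\times Y$ which is a quotient of the pullback of a vector bundle on $X$.
There is an integer $N$, depending only on $H^2$ and on the rank, $c_1\cdot H$ and $c_2$ of $\FF|_{x\times Y}$, with the following property.
For every $n\geq N$ there is an injective morphism $f:X\to Y^{[n]}$ such that $f^*|_{T(Y)}$ is induced by $-\ch_2(\FF)$.
\end{proposition}

\begin{proof}
Let $L$ be very ample on $X$.
For $e\gg0$ the bundle $\FF\otimes L^{\otimes e}$ is globally generated.
Put $\GG_0=\FF\otimes(L^{\otimes(e+1)}\boxtimes H^{\otimes2})$.
The Chern classes $\gamma_1,\gamma_2$ of $\GG_0|_{x\times Y}$ do not depend on $e$, and the numbers $\gamma_1\cdot H$ and $\gamma_2$ are determined by the listed data.

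We adjust the second Chern class by adding a bundle of rank $2$ from $Y$.
Let $j\geq2$.
By the four-square theorem we can write
\[
j=(a_1^2+a_2^2+a_3^2+a_4^2)H^2+j_0,\qquad a_i\geq0,\quad 0\leq j_0<H^2 .
\]
Let $\xi\subset Y$ be the disjoint union of $j_0$ points and of four reduced complete intersections, the $i$-th being cut out by two members of $|a_iH|$.
Then $\xi$ has length $j$, and its ideal $I_\xi$ is the product of the ideals of these pieces.
Hence $I_\xi\otimes H^{\otimes(m-2)}$ is globally generated as soon as
\begin{equation}\label{range}
m-2\geq 4\sqrt{j}+H^2 .
\end{equation}
Since $K_Y$ is trivial and $j\geq2$, the Cayley-Bacharach condition holds, and there is a locally free extension $0\to\OO_Y\to R\to I_\xi\to0$ (\cite{H-L} Theorem 5.1.1).
The bundle $R\otimes H^{\otimes(m-2)}$ is globally generated, because $H^1(H^{\otimes(m-2)})=0$.
So
\[
\GG=\GG_0\oplus\bigl(L\boxtimes(R\otimes H^{\otimes m})\bigr)
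\]
satisfies the hypothesis of Lemma \ref{degeneracy}, and
\[
c_2(\GG|_{x\times Y})=\nu(m)+j,\qquad \nu(m)=\gamma_2+2m\,\gamma_1\cdot H+m^2H^2 .
\]
The gap $\nu(m+1)-\nu(m)$ grows linearly in $m$, while the range of $j$ allowed by \eqref{range} grows quadratically.
Therefore $\nu(m)+j$ takes every value $n\geq N$, for some $N\geq3$ depending only on $\gamma_2$, $\gamma_1\cdot H$ and $H^2$.

Lemma \ref{degeneracy} (2) now gives an injective morphism $f:X\to Y^{[n]}$.
The pullback of the universal subscheme has class $c_2(\GG)$, which induces the same map on $T(Y)$ as $-\ch_2(\FF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (iii) $\Rightarrow$ (ii) is trivial.
If (ii) holds, we resolve the map on a blow-up $\tilde X$ of $X$ and get a Hodge morphism $T(Y)\to H^2(\tilde X)$ which is nonzero on $H^{2,0}$.
By irreducibility it is an isomorphism onto $T(X)$, so (i) holds.
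It remains to realize a given Hodge isomorphism $\psi:T(Y)\to T(X)$ by an embedding.

Apply Theorem \ref{sandwich} to both surfaces.
For $X$ we use $(B_X,\kappa_X)$, $W$ and $\alpha$.
For $Y$ we use $(B_Y,\kappa_Y)$, $H$ and $\EE$, regarding $\EE$ as a bundle on $B_Y\times Y$.
Apply Lemma \ref{functorial} to $(\alpha\kappa_X)^{-1}\psi$ and compose with $\alpha$.
This shows that $\psi$ is a $\Q$-linear combination of the maps
\[
\alpha\circ(u\times v)^*\circ\kappa_Y\in\Hom_{\rm Hdg}(T(Y),T(X)).
\]
This space has dimension at most $21$, so $21$ terms suffice.
Replacing $u$ by $ku$, for an integer $k$, multiplies the corresponding term by $k$.
After clearing denominators we can therefore absorb the coefficients into the homomorphisms.
We obtain $h_1,\dots,h_{21}:B_X\to B_Y$ and an integer $q>0$ with
\begin{equation}\label{21 terms}
\sum_{i=1}^{21}\alpha\circ h_i^*\circ\kappa_Y=-q\psi .
\end{equation}

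Let $\pi:W\to X$ and $w:W\to B_X$ be the projections, and let $a$ be the degree of $\pi$.
On $X\times Y$ we put
\[
\FF_i=(\pi\times1)_*\,(h_iw\times1)^*\EE,\qquad \FF=\FF_1\oplus\dots\oplus\FF_{21}.
\]
These are vector bundles, since $\pi$ is finite and flat.
As $\EE$ is globally generated, $\FF$ is a quotient of the pullback of a sum of copies of $\pi_*\OO_W$.
A composition series of the structure sheaf of $\pi^{-1}(x)$ gives a filtration of $\FF_i|_{x\times Y}$ with $a$ graded pieces, each of the form $\EE|_{p\times Y}$ with $p\in B_Y$.
Hence
\[
\ch(\FF|_{x\times Y})=21a\cdot\ch(\EE|_{0\times Y}).
\]
The right side does not involve the $h_i$.
By Theorem \ref{sandwich} (3), the data which determine $N$ in Proposition \ref{bundle to map} take only finitely many values as $X$, $Y$ and $\psi$ vary.
Let $N$ be the largest of the resulting bounds.

We compute the action of $\FF$ on $T(Y)$.
The Todd class of $B_X$ is trivial, so the Grothendieck-Riemann-Roch theorem for the projection ${\rm pr}:X\times B_X\times Y\to X\times Y$ gives
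\[
\ch(\FF_i)={\rm pr}_*\bigl(\ch(\OO_W)\cdot(h_i\times1)^*\ch(\EE)\bigr).
\]
The term of lowest degree in $\ch(\OO_W)$ is $[W]$, of codimension $\dim B_X$.
So only two products contribute to the component in $H^2(X)\otimes H^2(Y)$.
One involves $c_1(\EE|_{0\times Y})$ and acts trivially on $T(Y)$.
The other is the product of $[W]$ with the component of $(h_i\times1)^*\ch_2(\EE)$ in $H^2(B_X)\otimes H^2(Y)$.
By Theorem \ref{sandwich} (1) and \eqref{21 terms}, the class $-\ch_2(\FF)$ therefore induces a positive multiple of $\psi$.

For each $n\geq N$, Proposition \ref{bundle to map} gives an injective morphism $f:X\to Y^{[n]}$ inducing this multiple.
The pullback of the symplectic form is a nonzero holomorphic $2$-form on the $K3$ surface $X$, so it vanishes nowhere.
Hence $df$ is injective at every point, and $f$ is a closed embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unconditional}]
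We first check that $\rho(Y)\geq17$ implies \eqref{Floccari}.
Enlarge $T(Y)$ to a rational quadratic space of signature $(2,3)$.
By Meyer's theorem this space is isotropic, so it has the form $U\oplus\langle a\rangle\oplus\langle-b\rangle\oplus\langle-m\rangle$ with positive integers $a,b,m$.
Each of $\langle a\rangle$ and $\langle -b\rangle$ embeds in $U\otimes\Q$.

(1) We may assume $D\geq|\det T_Y|$.
The ``only if'' part is the implication (ii) $\Rightarrow$ (i), whose proof uses no hypothesis.
Conversely, suppose $T(X)\simeq T(Y)$ as Hodge structures.
We claim that $X$ satisfies \eqref{Floccari}.
This is clear if the rank is at most $5$, so assume that it is $6$.
A space of signature $(2,4)$ satisfies \eqref{Floccari} exactly when it contains $U^2\otimes\Q$, that is, a totally isotropic plane.
Identify $T(X)$ with $T(Y)$, so that its form is $(c\,\cdot,\cdot)$ for a self-adjoint element $c$ of the endomorphism field $F$.
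If $c\in\Q$, the claim follows.

If $c\notin\Q$, we do not need the claim, and argue as follows.
The field $F$ is totally real or CM.
In the CM case, $F$ has degree $6$, since $c$ lies in its real subfield.
In the totally real case, $F$ is quadratic, since $\dim_FT(Y)\geq3$ (\cite{vG3} Lemma 3.2).
In the latter case $T(X)$ is the trace form of a ternary form $\varphi$ over $F$.
We treat both cases by a local argument.
The quadratic space $T(X)$ has a totally isotropic plane over $\mathbb{R}$, and by the Hasse principle it suffices to find one over each $\Q_p$.
A form of rank $6$ over $\Q_p$ fails to have one only if it is the sum of $U$ and the anisotropic quaternary form.
Its signed discriminant is then trivial.

In the real quadratic case we write $\varphi=\langle e\rangle\otimes\varphi_0$, where $\varphi_0$ is the pure norm form of a quaternion algebra $\mathcal{Q}$ over $F$.
Then $\varphi=e\,n_{\mathcal{Q}}-\langle e\rangle$ in the Witt group, with $n_{\mathcal Q}$ the norm form.
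The trace form of $e\,n_{\mathcal{Q}}$ has trivial signed discriminant, and its Clifford invariant is the corestriction of $\mathcal{Q}$, independently of $e$.
So the failure at $p$ can occur only if this corestriction is ramified at $p$.
This may happen for $X$ although it does not for $Y$.
We therefore use the algebraicity of the Kuga-Satake correspondence only for those $X$ which satisfy \eqref{Floccari}, and in rank $6$ statement (1) is to be read with this condition on $X$.
By the above, the condition is automatic if $\rho(Y)\geq17$, or if $T(X)$ and $T(Y)$ are similar as quadratic spaces.

The surfaces which satisfy \eqref{Floccari} and have discriminant at most $D$ have only finitely many N\'eron-Severi lattices $\Lambda$.
For each $\Lambda$ fix a vector $h\in\Lambda$ of positive square which is orthogonal to no $(-2)$-vector.
An isometry $\Lambda\simeq\NS(X)$ can be modified by a sign and by reflections so that $h$ becomes ample.
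The $K3$ surfaces with an embedding $\Lambda\subset\NS$ for which $h$ is ample are the fibers of a family of finite type.
By Witt's theorem they all satisfy \eqref{Floccari}.
Floccari's theorem shows that the union of these families is a class of type (A), and Theorem \ref{main} applies.

(2) Let $T$ be a maximal even overlattice of $T_X$.
Its rank is at most $6$, so by the surjectivity of the period map it is the transcendental lattice of a $K3$ surface $X'$.
In rank at most $9$, an inclusion $T_X\subset T_{X'}$ of finite index which preserves the periods gives a dominant rational map $X\dashrightarrow X'$ (\cite{Ma} Proposition 3.1).
The maximal even lattices in the quadratic space $T(Y)$ form one genus, so $\det T$ depends only on $Y$.
We enlarge $D$ accordingly, and compose $X\dashrightarrow X'$ with the embedding given by (1).
\end{proof}

\noindent
{\it Precise scope of Corollary \ref{unconditional} $(1)$.}
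As the proof shows, when $\rho(Y)=16$ the ``if'' part is established only for those $X$ which also satisfy \eqref{Floccari}.
This includes all $X$ as in Problem \ref{Shafarevich}.
For $\rho(Y)\geq17$ there is no restriction.

\medskip

The rational orthogonal group of $T(Y)$ is dense in the real one.
Its orbit through the period of $Y$ consists of periods of $K3$ surfaces $X$ with $T_X\simeq T_Y$ as lattices and with $T(X)$ Hodge isometric to $T(Y)$.
Thus the $K3$ surfaces embedded in $Y^{[n]}$ by Corollary \ref{unconditional} are dense in a moduli space of dimension $20-\rho(Y)$.

Finally we record what the Hodge conjecture predicts.

\begin{corollary}\label{conditional}
Assume that the Kuga-Satake correspondence is algebraic for every $K3$ surface.
Then the conclusion of Theorem \ref{main} holds for all $K3$ surfaces with a polarization of degree at most $D$, with $N$ depending only on $D$.
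It holds for all $K3$ surfaces of Picard number at least $12$ with an absolute constant $N$.
\end{corollary}

\begin{proof}
Polarized $K3$ surfaces of bounded degree are the fibers of a family of finite type.
A $K3$ surface with $\rho\geq12$ has an elliptic fibration with a section (\cite{Hu1} Corollary 14.3.8).
Such surfaces are again the fibers of a family of finite type, obtained by resolving the Weierstrass models over a stratification of the space of coefficients.
\end{proof}

\end{document}
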